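\documentclass[11pt]{article}

\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\htc}{h_{\mathrm{tc}}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Constructing Tree-Child Networks from Multiple Trees:\\
  Faster Algorithms and the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
  Van Iersel, Janssen, Jones, Murakami and Zeh showed that a tree-child network
  with reticulation number at most $k$ displaying $t$ binary trees on $n$ taxa
  can be found in $(8k)^k\,\poly(n,t)$ time, and asked whether bounds of the
  form $(ck)^k$ can be beaten.
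  We reduce the running time to $O(k/\log k)^k\,\poly(n,t)$, and to
  $2^{O(k)}\,\poly(n,t)$ if there are $O(k/\log k)$ trees.
  For any number of trees with unrestricted multifurcations, we obtain
  $O(k)^k\,\poly(n,t)$ time.
  In both settings, the exponent $k$ is best possible under the Strong
  Exponential Time Hypothesis: no algorithm runs in
  $k^{(1-\varepsilon)k}\,\poly(n,t)$ time, even for binary caterpillars.
\end{abstract}

\section{Introduction}

Different genes of the same taxa often have different evolutionary trees.
A phylogenetic network explains such disagreement by reticulation events, and
parsimony asks for a network that displays all gene trees using as few of these
events as possible.
For two binary trees, this problem can be solved in $O(3.18^kn)$
time~\cite{WBZ}, where $n$ is the number of taxa and $k$ the reticulation
number.
A single-exponential algorithm also exists for three binary
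trees~\cite{three}.
For more trees, kernels are known provided that the number of trees or their
out-degree is bounded~\cite{vIL,vIKS}.

Algorithms for many trees have been most successful when the network is
required to be tree-child.
Using the cherry picking characterization of Linz and Semple~\cite{LS}, van
Iersel, Janssen, Jones, Murakami and Zeh~\cite{source} solved this version for
$t$ binary trees in $O((8k)^knt\lg t+nt\lg nt)$ time, where $\lg=\log_2$.
They asked whether a dependence on $k$ below $(ck)^k$ is possible, ideally
$c^k$, and what can be done for multifurcating trees.
Borst, van Iersel, Jones and Kelk~\cite{Borst} obtained $O(5^knt)$ time for the
smaller class of temporal networks, and $O((8k)^d5^knt)$ time for tree-child
networks at temporal distance at most $d$.
Zhang, Abhari, Colijn and Wu~\cite{ALTS} showed that, for binary trees and a
fixed order of the taxa, the problem splits into shortest common supersequence
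problems.
Bulteau and Zhang~\cite{BZ} used this to prove NP-hardness for caterpillars.
These results leave the worst-case bound of~\cite{source} unchanged.

We prove three results.
Here and below, $O(f(k))^k$ means $(cf(k))^k$ for an absolute constant $c$, and
we assume $k\ge2$ when stating running times.
\begin{itemize}[noitemsep]
  \item For binary trees, $O(k/\lg k)^k\,\poly(n,t)$ time suffices
    (Theorem~\ref{thm:binary}).
    This is asymptotically faster than $(ck)^k$ for every $c>0$.
    The same algorithm is single-exponential if $t=O(k/\lg k)$.
  \item For any number of trees of any out-degree, $O(k)^k\,\poly(n,t)$ time
    suffices (Theorem~\ref{thm:general}).
  \item Under the Strong Exponential Time Hypothesis (SETH),
    $k^{(1-\varepsilon)k}\,\poly(n,t)$ time does not suffice for any
    $\varepsilon>0$, even for binary caterpillars (Theorem~\ref{thm:lower}).
\end{itemize}
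Thus, under SETH, the best possible dependence on $k$ is $2^{(1+o(1))k\lg k}$,
whether or not the trees are binary.
The constants hidden in our upper bounds are large, and we make no claim about
practical performance.

Several ingredients come from earlier work.
We describe networks by the orders and words of~\cite{ALTS}, extended to
multifurcating trees.
Both algorithms use the insight behind the trivial cherry rule
of~\cite{source}: the last time a leaf is picked need not be guessed.
The first algorithm also uses common chains, as kernelizations
do~\cite{vIL}, and branches on the relative order of two leaves, as
in~\cite{Borst}.
The second uses a partial order on the leaves studied by Piovesan and
Kelk~\cite{PK}, and exchanges independent steps in the spirit of the redundant
branch elimination of~\cite{source}.
The lower bound passes from words to trees by the reduction of~\cite{BZ}.

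Section~\ref{sec:prelim} introduces our description of networks and a normal
form for it.
Sections~\ref{sec:binary} and~\ref{sec:general} give the algorithms for binary
and for multifurcating trees.
Section~\ref{sec:lower} proves the lower bound, and
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries and Definitions}
\label{sec:prelim}

\subsection{Phylogenetic Trees and Networks}

Let $X$ be a set of $n\ge2$ taxa.
A \emph{network} on $X$ is a directed acyclic graph with a single root, of
out-degree $2$, and with leaf set $X$.
Leaves have in-degree $1$.
Every other node has in-degree $1$ and out-degree $2$, or is a
\emph{reticulation}, with in-degree at least $2$ and out-degree $1$.
The \emph{reticulation number} is the sum of $\mathrm{indeg}(v)-1$ over all
reticulations $v$.
The network is \emph{tree-child} if every non-leaf node has a child that is not
a reticulation.

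An \emph{$X$-tree} is a rooted tree with leaf set $X$ whose internal nodes have
at least two children; it is \emph{binary} if they all have exactly two.
The words \emph{below} and \emph{above} include equality.
The \emph{cluster} of a node is the set of leaves below it, and $p_T(x)$ is the
parent of the leaf $x$ in $T$.
A network \emph{displays} $T$ if it contains a subdivision of a binary
$X$-tree that has all the clusters of $T$.
For a set $\T$ of $t\ge1$ such trees, $\htc(\T)$ is the least reticulation
number of a tree-child network displaying all of them.

\begin{trivlist}
\item \textsc{Minimum Tree-Child Hybridization}
\item \textbf{Input:} A set $\T$ of $X$-trees and an integer $k$.
\item \textbf{Output:} A tree-child network with reticulation number at most
  $k$ that displays $\T$, or \textsc{None} if $\htc(\T)>k$.
\end{trivlist}

\subsection{Schemes}

Fix a linear order $<$ on $X$, with largest element $\rho$.
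The \emph{owner} of a node of $T$ is the largest leaf below it.
We give the root of $T$ a dummy parent, which has no owner and does not count
as an internal node.
The \emph{exit} $e_T(x)$ of a leaf $x$ is its lowest ancestor not owned by $x$.
The \emph{route} of $x$ is the path from $p_T(x)$ up to $e_T(x)$.
An internal node $v$ lies on the routes of exactly the owners of its children.
It is the exit of each of these leaves except the owner of $v$.

\begin{defn}
  \label{def:scheme}
  A \emph{scheme for $\T$} consists of an order $<$ and, for every $y\in X$, a
  word $W_y$ over the alphabet $\{x\mid x<y\}$.
  We call $y$ the \emph{host} of the occurrences of letters in $W_y$.
  For every $T\in\T$, one occurrence of each letter $x\ne\rho$ is
  \emph{selected for $T$}, in such a way that
  \begin{enumerate}[label=(\alph*),noitemsep]
    \item $e_T(x)$ lies on the route of the host of this occurrence; and
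    \item if the selected occurrence of $x$ precedes that of $x'$ in the same
      word, then $e_T(x)$ is below $e_T(x')$.
  \end{enumerate}
  The \emph{weight} of the scheme is $\sum_y|W_y|-(n-1)$.
\end{defn}

The following is a reformulation of the characterizations in~\cite{LS,ALTS}.
We include a proof because we need this form for multifurcating trees.

\begin{prop}
  \label{prop:scheme}
  The minimum weight of a scheme for $\T$ is $\htc(\T)$.
  A scheme of weight $w$ can be converted in polynomial time into a tree-child
  network with reticulation number $w$ that displays $\T$.
\end{prop}

\begin{proof}
  Given a scheme, create for each $y$ a directed path ending in $y$, with one
  further node per occurrence in $W_y$, the first occurrence nearest to $y$.
  If $y\ne\rho$, add a node $q_y$ at the top of the path.
  Add an edge from every occurrence of $x$ to $q_x$, and suppress the nodes
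  $q_x$ of in-degree $1$.
  Edges between paths lead from larger to smaller leaves, so this is a
  tree-child network, and its reticulation number is $w$.

  Among the edges between paths, keep only those selected for $T$.
  This leaves a spanning tree.
  Let $v$ be an internal node of $T$ with owner $y$.
  If $x\ne y$ is below $v$, then so is its route.
  By (a), the host of its selected occurrence and all letters selected in $W_x$
  are below $v$ too.
  Hence the leaves other than $y$ below $v$ are exactly those whose sequence of
  selected hosts reaches $y$ through a letter with its exit below $v$.
  By (b), these letters form an initial segment of the letters selected in
  $W_y$.
  So the cluster of $v$ is a cluster of the spanning tree, and $T$ is displayed.

  Conversely, let $N$ be a tree-child network displaying $\T$.
  For each non-leaf node, choose an edge to a child that is not a reticulation.
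  The chosen edges partition the nodes into paths, one ending in each leaf.
  Every other edge enters the top of a path.
  Order $X$ by a reverse topological order of these tops.
  Let $W_y$ list, from the bottom up, the leaves whose paths are entered by the
  edges leaving the path of $y$.
  The weight is then the reticulation number of $N$.

  For $T\in\T$, extend a subdivision displaying $T$ to a spanning tree of $N$
  in which every non-root node has one incoming edge.
  Select the occurrences whose edges it uses.
  This spanning tree contains all chosen edges and has all clusters of $T$.
  In it, the largest leaf below any node on the path of $y$ is $y$.
  Suppose that the selected occurrence of $x$ is a node on the path of $y$,
  with cluster $C$ in the spanning tree.
  Let $v$ be the lowest node of $T$ whose cluster contains $C$.
  Every ancestor of $x$ strictly below $v$ has a proper subset of $C$ as its
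  cluster, and is therefore owned by $x$.
  The same holds for $y$.
  Thus $v=e_T(x)$ and $v$ lies on the route of $y$, which is (a).
  Condition (b) holds because $C$ grows along the path.
\end{proof}

\begin{obs}
  \label{obs:second}
  If $y$ owns an internal node $v$ of $T$, then some letter with exit $v$ is
  selected for $T$ in $W_y$.
\end{obs}

Indeed, the second largest owner of a child of $v$ has no other possible host.

\subsection{Lean Schemes}

A leaf $c$ is \emph{passive} in a scheme if $W_c$ is empty and $c$ occurs
exactly once in all words together.
Otherwise it is \emph{active}.
A leaf is \emph{repeated} if it occurs at least twice.
By Observation~\ref{obs:second}, a passive leaf owns no internal node.
Its exit is therefore its parent, and we may always assume that the passive
leaves are smaller than the active ones.
A scheme is \emph{lean} if it has minimum weight and, subject to this, the
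fewest active leaves.

We say that $y$ \emph{meets} a leaf $c\ne y$ if $W_y$ can be split as $W'W''$
so that, for every $T\in\T$, the node $p_T(c)$ lies on the route of $y$, above
the exits of the letters selected in $W'$, and below the exits of those
selected in $W''$.

\begin{lem}
  \label{lem:meet}
  If $y$ meets $c$, then there is a scheme of no greater weight in which $c$ is
  passive and all previously passive leaves, except possibly $y$, remain
  passive.
  In particular, no active leaf meets another active leaf in a lean scheme.
\end{lem}

\begin{proof}
  Suppose that $c<y$.
  The route of $c$ is then the single node $p_T(c)$ in every tree, so this node
  is the exit of $c$ and of all letters selected in $W_c$.
  Delete all occurrences of $c$, replace $W_y$ with $W'cW_cW''$, and make $W_c$
  empty.

  Suppose that $c>y$.
  Then $e_T(y)=p_T(c)$ in every tree.
  Move $y$ to the place of $c$ in the order, and make $c$ the smallest leaf.
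  The internal nodes owned by $c$ are now owned by $y$, and no other owner
  changes.
  So the new route of $y$ is the union of the two old routes, and its new exit
  is the old exit of $c$.
  Delete all occurrences of $y$ and rename those of $c$ to $y$.
  Then replace $W_y$ with $W_ycW_c$ and make $W_c$ empty.

  In both cases, Definition~\ref{def:scheme} holds with the new occurrence of
  $c$ selected for all trees.
  We added one occurrence and deleted at least one.
\end{proof}

Two leaves are \emph{twins} if they are siblings in every tree.
Deleting one of two twins $y,c$ does not change $\htc$.
Indeed, $y$ meets $c$ with $W'$ empty, so $c$ is passive in some optimal scheme
and can be removed from its network.
Conversely, $c$ can be added to any network as a sibling of $y$.
Both algorithms first delete twins for as long as possible.
If one leaf remains, the answer is a tree.
\emph{From here to the end of Section~\ref{sec:general}, we assume that there
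are no twins.}

\begin{lem}
  \label{lem:size}
  In a lean scheme of weight at most $k$, every non-empty word starts with a
  repeated leaf.
  There are at most $3k$ active leaves, and they have at most $4k$ occurrences
  in total.
\end{lem}

\begin{proof}
  Suppose that the first letter $x$ of $W_y$ occurs only once.
  It is selected for every tree, so (b) and Observation~\ref{obs:second} give
  $e_T(x)=p_T(y)$ for all $T$.
  If $x$ is passive, then $x$ and $y$ are twins.
  If $x$ is active, then it meets the active leaf $y$, with $W''$ empty.
  Both are impossible.

  There are at most $k$ repeated leaves, with at most $2k$ occurrences.
  So at most $2k$ words are non-empty, and at most $3k$ leaves are active.
  Their number of occurrences exceeds their number by less than $k$.
\end{proof}

\section{Finding an Optimal Scheme for Binary Trees}
\label{sec:binary}

\begin{thm}
  \label{thm:binary}
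  \textsc{Minimum Tree-Child Hybridization} on $t$ binary trees with $n$ leaves
  can be solved in
  \[
    2^{O(k)}\cdot\min\bigl\{(k/\lg k)^k,\ (k+1)^t\bigr\}\cdot\poly(n,t)
  \]
  time.
\end{thm}

In a binary tree, each internal node is the exit of exactly one leaf, whose
host must be the owner of the node.
Let $L_T(y)$ list, from the bottom up, the leaves whose exits are owned by $y$.
This is the lineage taxon string of~\cite{ALTS}.
It is \emph{repetition-free}, that is, no letter occurs in it twice.
Definition~\ref{def:scheme} now says that $W_y$ is a common supersequence of
the words $L_T(y)$, $T\in\T$.

The proof has two parts.
Section~\ref{sec:owners} shows that $2^{O(k)}$ orders are enough.
Section~\ref{sec:scs} solves the supersequence problems that arise for each of
them.

\subsection{Enumerating the Owners}
\label{sec:owners}

\begin{lem}
  \label{lem:orders}
  In $2^{O(k)}\poly(n,t)$ time, one can list pairs $(A,<)$ such that every lean
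  scheme of weight at most $k$ has, for some listed pair, the active set $A$
  and the same owners as $<$ in all trees.
\end{lem}

\begin{proof}
  Write $c'\to c$ if $p_T(c')$ is a child of $p_T(c)$ in every tree.
  Each leaf has at most one successor and, since there are no twins, at most
  one predecessor.
  The relation is acyclic, so it partitions $X$ into paths.
  Fix a lean scheme of weight at most $k$.

  Suppose that $c'\to c$ and that $c'$ is passive, with host $y$.
  Then $y$ owns $p_T(c')$ in every tree.
  Splitting $W_y$ just after $c'$ shows that $y$ meets $c$, so $c$ is passive.
  Hence the active leaves form an initial segment of each path.

  If passive leaves $c',c$ are consecutive in $W_y$, then they are consecutive
  in every $L_T(y)$, so $c'\to c$.
  No word starts with a passive leaf.
  Thus the first leaf of a path is active or directly follows an occurrence of
  an active leaf.
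  By Lemma~\ref{lem:size}, there are at most $7k$ paths; if we find more, we
  list nothing.
  Choosing initial segments of total length at most $3k$ gives at most
  $\binom{10k}{3k}$ candidates for $A$.

  Given $A$, determine the owners from the bottom up.
  Consider a node whose children have owners $x$ and $y$.
  If neither is in $A$, abandon the branch.
  If exactly one is in $A$, it is the owner.
  If both are, branch on which is larger, unless this pair has been compared
  before.
  In the correct branch, the smaller leaf of every compared pair occurs in the
  word of the larger one.
  We may therefore abandon any branch that needs more than $4k$ comparisons.
  If the comparisons of a finished branch are acyclic, extend them to an order
  in which $X\setminus A$ comes first, and list it.
\end{proof}

\subsection{Computing the Supersequences}
\label{sec:scs}

Given a collection of words, call a letter \emph{full} if it occurs in all of
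them.
Last occurrences in a supersequence can be recovered greedily, and so can first
occurrences, by reading backwards.
The point of the next lemma is that, in one of these two directions, a single
input word reveals further occurrences of half of the full letters.

\begin{lem}
  \label{lem:scs}
  Let $s_1,\dots,s_t$ be repetition-free words that together use $\sigma\le k$
  letters, $f$ of them full.
  Suppose that some shortest common supersequence $Z$ has length at most $k+f$
  and contains every full letter at least twice.
  Then a shortest common supersequence can be found in
  $O(k/\lg k)^k\,\poly(t)$ time.
\end{lem}

\begin{proof}
  Assume that $\sigma\ge1$, and fix an embedding of $s_1$ into $Z$.
  The occurrence it uses for a full letter is not both the first and the last
  occurrence of that letter.
  We run the algorithm on the input and on its reversal.
  So we may assume that the embedding uses at least $f/2$ occurrences that are
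  not last occurrences.

  Let $Z^-$ be $Z$ with the last occurrence of every letter deleted.
  Then $Z^-$ is an interleaving of a subsequence of $s_1$ with a word of length
  at most
  \[
    (k+f)-\sigma-f/2\le k-\sigma/2.
  \]
  We enumerate all $2^{O(k)}\sigma^{k-\sigma/2}$ such interleavings.

  To \emph{write} a letter, append it to the output and remove it from the front
  of every remaining input word that starts with it.
  Call a letter \emph{trivial} if it occurs in some remaining word and is at the
  front of every remaining word that contains it.
  For each candidate, write its letters in order.
  Before each letter, and at the end, write trivial letters for as long as there
  are any.
  Return the shortest output that consumes all input words.

  Each letter is written as a trivial letter at most once, so the candidate
  $Z^-$ produces at most $|Z|$ letters.
  Compare this run with writing $Z$ itself.
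  By induction on the prefixes of $Z$, the words left by the run are suffixes of
  those left by $Z$.
  This is clearly preserved by a letter of $Z^-$.
  Just before the last occurrence of a letter $a$ in $Z$, every word left by $Z$
  that contains $a$ starts with it.
  Since the words are repetition-free, the same holds for their suffixes, so the
  run has removed $a$ everywhere.
  Thus the run consumes all input words.

  It remains to show that $\sigma^{k-\sigma/2}\le(4k/\lg k)^k$.
  Write $\sigma=uk/\lg k$.
  The claim is clear if $u\le1$.
  Otherwise $\sigma\ge k/\lg k\ge k^{1/3}$, so $\sigma^{\sigma/2}\ge2^{uk/6}$
  and
  \[
    \sigma^{k-\sigma/2}\le\bigl(u\,2^{-u/6}\bigr)^k(k/\lg k)^k
    \le(4k/\lg k)^k.\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:binary}}

Try every pair $(A,<)$ from Lemma~\ref{lem:orders} and every $R\subseteq A$
with $|R|\le k$.
For each $y$, check that all words $L_T(y)$ contain the same letters outside
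$R$, in the same order.
Cut the words at these letters.
This produces $O(n)$ \emph{pieces} in total, each consisting of $t$ possibly
empty words over $R$.
Solve each piece using Lemma~\ref{lem:scs} or by dynamic programming over its
at most $(k+1)^t$ tuples of suffixes, whichever bound is smaller.
Join the results using the letters at which we cut.
If every piece is solved, we obtain a scheme.
If its weight is at most $k$, return its network.
If no choice succeeds, return \textsc{None}.
The running time is as claimed.

Suppose that $\htc(\T)\le k$.
Fix a lean scheme, the corresponding pair $(A,<)$, and its set $R$ of repeated
leaves.
A letter of $W_y$ outside $R$ is selected for every tree.
So the check succeeds, and these letters cut $W_y$ into one factor per piece.
By optimality, each factor $Z$ is a shortest common supersequence of its piece,
and every occurrence is selected for some tree.

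A full letter of the piece has all its selected occurrences in $Z$.
It is repeated, so it occurs at least twice in $Z$.
Every other letter of the piece also occurs outside $Z$.
If there are $f$ full letters, the letters of the piece therefore contribute at
least $|Z|-f$ to the weight, and $|Z|\le k+f$.
Thus Lemma~\ref{lem:scs} applies to every piece, and the algorithm finds a
scheme of minimum weight.\qed

\section{Finding an Optimal Scheme for Multifurcating Trees}
\label{sec:general}

\begin{thm}
  \label{thm:general}
  \textsc{Minimum Tree-Child Hybridization} on $t$ arbitrary trees with $n$
  leaves can be solved in $O(k)^k\,\poly(n,t)$ time.
\end{thm}

At a multifurcation, a leaf has several possible hosts, so the words can no
longer be optimized separately.
Instead, we show that a polynomial-time \emph{decoder} can build an optimal
scheme from $k\lg k+O(k)$ bits of advice.
The algorithm tries all advice strings.

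Section~\ref{sec:plays} describes how a scheme is built one move at a time.
Section~\ref{sec:programs} shows that all but $k$ of its occurrences can be
left implicit.
Section~\ref{sec:schedules} shows that $O(k)$ bits determine a suitable order
of the moves, and Section~\ref{sec:decoder} shows that $O(k)$ more bits
identify the active leaves.

Throughout, we assume that $h=\htc(\T)\le k$ and fix a lean scheme, with order
$<$ and active set $A$.
Owners, exits, routes, and the words ``active'' and ``passive'' refer to this
scheme, which the decoder does not know.

\subsection{Plays}
\label{sec:plays}

For each $x\ne\rho$ and $T\in\T$, there is a \emph{task} $(x,T)$,
\emph{located} at $e_T(x)$.
A \emph{state} records which tasks are \emph{done} and which active leaves are
\emph{retired}.
The other active leaves are \emph{live}.
A node is \emph{clear} if all tasks located below it are done; the dummy node
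is never clear.
The \emph{position} of a live leaf in $T$ is its lowest ancestor that is not
clear.
There are four kinds of moves.
\begin{description}[noitemsep]
  \item[Retire $y$.] This is allowed if $y\ne\rho$ is live and all nodes owned
    by $y$ are clear.
  \item[Pick $(x,y)$.] This is allowed if $x$ is retired and $y>x$ is live.
    It does every task $(x,T)$ located at the position of $y$ in $T$.
  \item[Ride $(x,y)$.] This is allowed if $x$ is retired and $y>x$ is active.
    It does every task $(x,T)$ located at $e_T(y)$.
  \item[Absorb $(x,y)$.] This is allowed if $x$ is passive and not yet
    absorbed, and $y$ is live and has position $p_T(x)$ in every tree.
    It does all tasks of $x$.
\end{description}
Moves of the last three kinds are \emph{pairs}, with \emph{letter} $x$ and
\emph{host} $y$.
A \emph{play} is a sequence of allowed moves, starting with nothing done or
retired.
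It is \emph{complete} if it does all tasks.
A \emph{witness} of a pair is a live leaf below the locations of all tasks that
the pair newly does.
The host of a pick or an absorption is a witness.

\begin{obs}
  \label{obs:play}
  The following hold in every play.
  \begin{enumerate}[label=(\roman*),noitemsep]
    \item A live leaf moves upwards along its route.
      All nodes it owns are clear exactly when its positions are its exits.
    \item Below a clear node, every leaf except the owner is retired or
      absorbed.
      The owner of an internal node that is not clear is live.
    \item A pair with witness $w$ changes the position of no live leaf other
      than $w$.
    \item (Monotonicity.) Suppose that more tasks are done, with the same
      retired leaves.
      Then an allowed move remains allowed, unless it absorbs a leaf that is
      already absorbed.
      Each task it did before is still done by it, or is done already.
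  \end{enumerate}
\end{obs}

\begin{proof}
  Parts (i) and (ii) hold because no task of a live leaf is done and no leaf
  retires before the nodes it owns are clear.
  For (iii), if $y$ moves, then its old position becomes clear and lies above
  both $y$ and $w$, so $y=w$ by (ii).
  For (iv), a leaf cannot move past the location of a task that is not done.
\end{proof}

A complete play defines a scheme with order $<$.
The word of $y$ lists the letters picked or absorbed by $y$, in chronological
order, followed by the letters of the rides with host $y$.
For each task, we select the pair that first did it.
Conditions (a) and (b) follow from Observation~\ref{obs:play}(i).

\begin{lem}
  \label{lem:nofalse}
  In a complete play with at most $n-1+h$ pairs, a live leaf $y$ never has
  position $p_T(c)$ in all trees simultaneously for an active leaf $c\ne y$.
\end{lem}

\begin{proof}
  The scheme of the play has weight at most $h$, and its active leaves belong
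  to $A$.
  So it is lean, with active set $A$.
  Splitting the word of $y$ at the moment in question would show that $y$ meets
  $c$, contrary to Lemma~\ref{lem:meet}.
\end{proof}

We say that $z$ \emph{dominates} $c$, and write $c\preceq z$, if $c$ is below
$p_T(z)$ in every tree.
Since there are no twins, this is a partial order; compare~\cite{PK}.
An active leaf is \emph{exposed} once all passive leaves it dominates are
absorbed.
The decoder will be able to find an active leaf as soon as it is exposed.

\subsection{Programs}
\label{sec:programs}

A \emph{program} gives each active leaf $y$ a list of \emph{instructions}.
The list starts with zero or more picks with host $y$.
If $y\ne\rho$, it ends with one instruction that retires $y$ and then performs
zero or more rides with letter $y$.
A program contains $h$ pairs in total.
An instruction of $y$ is \emph{available} if $y$ is exposed, the earlier
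instructions of $y$ have been executed, and all other leaves it mentions are
retired.

A leaf is \emph{ready} if it is passive, or if it is retired and all pairs of
the program with this letter have been executed.
An allowed pair is \emph{automatic} if its letter is ready, has tasks that are
not done, and has all of them done by the pair.
A \emph{step} executes one instruction and then automatic pairs for as long as
there are any.
By monotonicity, the resulting state, the \emph{closure}, does not depend on
which automatic pairs we choose, and it depends monotonically on the set of
done tasks.
There are no automatic pairs initially, because there are no twins.

An instruction has up to two \emph{guarded sets} of nodes.
If it retires $y$ and contains a ride, the set of exits of $y$ is guarded.
If it makes a leaf $x$ ready, the set of locations of the tasks of $x$ that
remain just after the instruction is guarded.

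\begin{defn}
  An ordering of all instructions of a program is a \emph{good schedule} if,
  when the corresponding steps are executed,
  \begin{enumerate}[label=(G\arabic*),noitemsep,leftmargin=*]
    \item each instruction is available and allowed when it is reached;
    \item just after each instruction, each of its guarded sets has a live leaf
      that lies below all its nodes; and
    \item the resulting play is complete.
  \end{enumerate}
\end{defn}

Each letter has at most one automatic pair.
Thus Lemma~\ref{lem:nofalse} applies to the play of a good schedule.
This play has at most $4k$ instructions and at most $4k$ picks and rides.
Moreover, \emph{each of its pairs has a witness}.
For rides in the program, this follows from (G2).
An automatic ride with letter $x$ is possible as soon as $x$ is ready, if it is
ever possible.
It therefore happens in the step that makes $x$ ready, and (G2) applies again.

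\begin{lem}
  \label{lem:exists}
  Some program has a good schedule.
\end{lem}

\begin{proof}
  We first turn the lean scheme into a complete play.
  Scan the active leaves in increasing order.
  In the \emph{turn} of $y$, go through $W_y$, absorbing each passive letter and
  picking each active letter, with host $y$.
  Then retire $y$ if $y\ne\rho$.
  However, postpone every pick or retirement that involves an unexposed leaf.

  Call $z$ \emph{late} if it is unexposed at the start of its turn.
  Every passive letter of $W_y$ dominates $y$.
  A late leaf $z$ thus dominates a passive letter of some $W_y$ with $y>z$, the
  case $y=z$ being excluded by antisymmetry.
  Then $z$ dominates $y$, so the route of $z$ is the single node $p_T(z)$ in
  every tree.
  Hence $W_z$ has no passive letter, as this would be a twin of $z$, and the
  whole turn of $z$ is postponed.

  Whenever an absorption $(c,y)$ exposes late leaves, we treat them at once, in
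  increasing order.
  Each such leaf $z$ is smaller than $y$ and dominates $y$.
  To treat $z$,
  \begin{enumerate}[noitemsep]
    \item execute the postponed pairs $(x,z)$ with $x$ exposed, as picks;
    \item retire $z$;
    \item execute the postponed pairs $(z,z')$ with $z'$ retired, as rides; and
    \item execute the postponed pairs $(z,y)$, as picks.
  \end{enumerate}
  In item 1, $x$ is retired, since its turn is over and it has been treated if
  it is late.
  If a postponed pair $(z,z')$ has a host that was exposed before this
  absorption, then $z'=y$ or $z'$ is retired.
  So every postponed pair is executed as soon as both its leaves are exposed.

  We show by induction over time that all moves are allowed, and that $(x,T)$ is
  done once the occurrence of $x$ selected for $T$ is executed.
  We use the following fact.
  \begin{quote}
    $(*)$ Let $u$ be a node of $T$.
    If the scan has passed all occurrences selected for $T$ whose letters have
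    exits below $u$, and all treatments due so far are finished, then $u$ is
    clear.
  \end{quote}
  This is trivial if $u$ is a leaf.
  Otherwise, all passive leaves below $u$ are absorbed, so all active leaves
  below $u$ are exposed.
  The letters and hosts of the occurrences in question are below $u$.
  So these occurrences have been executed, and $(*)$ follows from the induction
  hypothesis.

  Suppose that the scan reaches the occurrence of $x$ selected for $T$, in
  $W_y$.
  By (b), $(*)$ applies to the child of $e_T(x)$ owned by $y$.
  From then on, the position of $y$ is $e_T(x)$ for as long as $y$ is live and
  $(x,T)$ is not done.
  This deals with absorptions and with picks, whether postponed or not.
  At the end of the turn of $y$, $(*)$ applies to all nodes owned by $y$, which
  deals with retirements.
  Finally, consider a ride $(z,z')$ selected for $T$ and executed after the
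  absorption $(c,y)$.
  The node $e_T(z)=p_T(z)$ lies on the route of $z'$ and above $y>z'$.
  So it equals $e_T(z')$, and the ride does its task.

  We now have a complete play with $n-1+h$ pairs.
  Delete the last pair of each letter.
  The remaining moves form a program, and the play orders its instructions.
  Each deleted pair does all remaining tasks of a ready leaf.
  By monotonicity, whenever this schedule reaches an instruction, it has done at
  least the tasks that the play had done.
  This proves (G1) and (G3).

  For (G2), a leaf $z$ has rides only if it is treated after an absorption
  $(c,y)$, and then $y$ is live and below all exits of $z$.
  When a leaf $x$ becomes ready, its remaining tasks are among those done by its
  deleted pair.
  If that pair is a pick, its host is still live and lies below their locations.
  If it is a ride, then $x$ becomes ready at its retirement, and the leaf $y$
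  just mentioned serves.
\end{proof}

Fix such a program for the rest of the section.

\subsection{Describing a Good Schedule}
\label{sec:schedules}

Writing down a schedule would take $\Theta(k\lg k)$ further bits, which we
cannot afford.
We show that each step creates few new options.
The step of an instruction $f$ \emph{alerts} a live leaf $y$ if
\begin{enumerate}[label=(A\arabic*),noitemsep,leftmargin=*]
  \item an instruction of $y$ becomes available in this step;
  \item a position of $y$ changes in this step; or
  \item for some guarded set of $f$, the leaf $y$ is the only leaf below all its
    nodes that is exposed before the step and live after it.
\end{enumerate}

\begin{lem}
  \label{lem:swap}
  Suppose that, in a good schedule, $f$ is directly followed by an instruction
  $e$ of a leaf $y$ that $f$ does not alert.
  Then exchanging $e$ and $f$ gives a good schedule.
\end{lem}

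\begin{proof}
  Let $Q$ be the state before $f$.
  Since (A1) fails, $e$ is available in $Q$.
  In particular, $y$ is exposed in $Q$, and $f$ is not an instruction of $y$.
  Since (A2) fails, $e$ is allowed in $Q$ and does there every task it did in
  the old order.
  By monotonicity, $f$ can follow it.
  Let $Q^*$ be the state after these two steps.
  All tasks done by the instructions $e$ and $f$ in the old order are done in
  $Q^*$.

  We claim that the same holds for the automatic pairs of the two old steps.
  As $Q^*$ has no automatic pairs, this follows by induction and monotonicity
  for every pair that is still allowed with the final set of live leaves.
  The only other case is a pick or absorption with host $y$ in the step of $f$,
  where $e$ retires $y$.
  Then the positions of $y$ are its exits throughout that step.
  An absorption by $y$ would have been automatic in $Q$, which is impossible.
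  A pick $(x,y)$ has the same effect as the ride $(x,y)$, which remains allowed.
  This proves the claim.
  Monotonicity now gives (G3), as well as (G1) and (G2) for all later steps.

  It remains to check (G2) for $e$ and $f$.
  Each of their guarded sets in the new order is contained in the corresponding
  guarded set of the old order.
  The live leaf that served there still serves, unless the set belonged to $f$,
  the leaf is $y$, and $e$ retires $y$.
  In that case, the failure of (A3) provides another live leaf.
\end{proof}

The decoder uses the following \emph{scheduling rule}.
It keeps a set $L$, initially the exposed leaves.
While instructions remain, it removes from $L$ its first leaf $y$ in the input
order of $X$.
If the next instruction of $y$ is available, it asks whether some good schedule
starts with the instructions executed so far, followed by this one.
If so, it executes this step and adds the alerted leaves to $L$.

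\begin{lem}
  \label{lem:rule}
  Given correct answers, the scheduling rule executes a good schedule and asks
  $O(k)$ questions.
\end{lem}

\begin{proof}
  The executed instructions always form a prefix of a good schedule.
  We claim that no such schedule continues with an instruction of a leaf outside
  $L$.
  This holds initially and is preserved by a negative answer.
  Suppose that we execute $f$, and that an instruction of a leaf $y$ not alerted
  by $f$ can follow it.
  Then $f$ is not an instruction of $y$.
  By Lemma~\ref{lem:swap}, $y$ could have gone first, so it was in $L$ and still
  is.
  This proves the claim, so $L$ is not empty while instructions remain.

  There are at most $4k$ alerts of type (A1) and $8k$ of type (A3).
  For an alert of type (A2), consider the first pair of the step that moves $y$.
  If it were an absorption, its host would be $y$, by
  Observation~\ref{obs:play}(iii), and it would have been automatic before the
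  step.
  So it is one of the at most $4k$ picks and rides, each of which moves at most
  one leaf.
  Thus there are at most $3k+16k$ insertions into $L$.
\end{proof}

\subsection{Discovering the Active Leaves}
\label{sec:decoder}

The decoder gives the active leaves the \emph{names} $1,\dots,|A|$ in the order
in which it discovers them.
Its advice consists of the program, written in terms of names, and the answers
to its yes/no questions.
This is not circular: run the decoder with access to the actual program and to
correct answers, and translate the program into names afterwards.
An instruction that mentions an unassigned name is simply not available.

The decoder records which tasks it has done.
A node of $T$ is clear exactly if at most one leaf $x$ below it has $(x,T)$ not
recorded as done, where $(\rho,T)$ is never recorded.
So the decoder can compute positions without knowing $<$.
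It learns the exits of a leaf when that leaf retires.
Hence it can execute available instructions and compute their guarded sets.

When an instruction makes $x$ ready, the decoder asks whether $x$ has an
automatic ride.
If so, it records the remaining tasks of $x$ as done, \emph{without learning
the host}.
It cannot recognize all other automatic pairs.
Instead, at the start and after each instruction, it repeatedly applies the
first applicable rule below, where $U$ is the set of leaves that are neither
named nor absorbed.
\begin{enumerate}[label=(R\arabic*),noitemsep,leftmargin=*]
  \item If $c\in U$ and a named live leaf $y$ has position $p_T(c)$ in every
    tree, absorb $(c,y)$.
  \item Suppose that all remaining tasks of a named ready leaf $x$ are located
    at positions of a named live leaf $y$, and that below one of these locations
    every leaf except $y$ is retired or absorbed.
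    Then pick $(x,y)$.
  \item If a $\preceq$-minimal element of $U$ has not been asked about, ask
    whether it is active.
    If so, give it the next name.
\end{enumerate}
Ties are broken using the input order of $X$.

\begin{lem}
  \label{lem:simulate}
  Suppose that the decoder follows a good schedule and receives correct answers.
  Then its moves form a play.
  Whenever the rules stop, it has the same clear nodes and absorbed leaves as
  the schedule after the corresponding step, and the named leaves are exactly
  the exposed ones.
\end{lem}

\begin{proof}
  We use induction over the steps, with the following additional invariant.
  The state $Q$ of the schedule arises from the state $Q'$ of the decoder by
  executing the picks that are automatic in $Q'$.
  Call these picks \emph{pending}.

  A pending pick $(x,y)$ has a task at a node owned by $y$, since otherwise $x$
  would have had an automatic ride.
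  So the next instruction does not retire $y$, and the pick remains automatic.
  The instruction has the same effect on both states, because the positions
  agree and its letter was not ready before.
  Hence the new $Q$ is the closure of the decoder's state after the instruction.
  For the initial application of the rules, the two states are equal.

  The rules execute only automatic pairs, so every task they do is done in $Q$.
  In (R2), the owner of the location in question is live and must be $y$, which
  shows that $x<y$.
  In (R1), suppose that $c$ is active.
  It is unnamed and hence live.
  Then $p_T(c)$ has two live leaves below it and is not clear in $Q$ either.
  So $y$ has position $p_T(c)$ in $Q$ in every tree, contrary to
  Lemma~\ref{lem:nofalse}.

  Now let $Q'$ be the state in which the rules stop.
  A leaf is minimal in $U$ when it is named, so it is exposed.
  Conversely, an exposed leaf in $U$ would dominate a minimal element of $U$.
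  This element would be active, and (R3) would have named it.
  So the named leaves are those exposed in $Q'$.

  Let $Q''$ result from executing the picks pending in $Q'$.
  Suppose that a node $v$ is clear in $Q''$ but not in $Q'$.
  Its owner $y$ is live, and all other leaves below it are retired or absorbed.
  Thus $y$ is exposed and named.
  Some pending pick has a task below $v$, and its host must be $y$.
  Then (R2) applies, a contradiction.
  So $Q'$ and $Q''$ have the same clear nodes and positions.

  If a leaf $y$ could absorb a leaf in these states, then $p_T(y)$ would be
  clear in some tree, because there are no twins.
  So $y$ would be exposed and named, and (R1) would apply.
  No automatic rides remain either.
  Hence $Q''$ has no automatic pairs, and $Q''=Q$.
\end{proof}

By this lemma, the decoder can determine availability and alerts, so it can
carry out the scheduling rule.
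At the end, all roots are clear, so its play is complete.
Its picks and rides number at most $4k$, and they have witnesses for the same
reasons as in the schedule.

\begin{lem}
  \label{lem:questions}
  Rule (R3) asks $O(k)$ questions.
\end{lem}

\begin{proof}
  At most $3k$ answers are positive.
  Charge a question about a passive leaf $c$ to the leaf $y$ that later absorbs
  it.
  Since positions move upwards, the leaves absorbed by $y$ form a
  $\preceq$-increasing sequence.
  So $c$ is the first member of this sequence that is still in $U$, and it is
  absorbed before the next question charged to $y$.

  Rule (R1) was not applicable when $c$ was asked about.
  Therefore, between this question and the absorption of $c$, either $y$ is
  named or it is moved by a pick or a ride.
  Each pick or ride moves at most one leaf.
  Thus there are at most $3k+4k$ negative answers.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

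With correct advice, the decoder obtains a complete play with at most $n-1+h$
pairs.
It knows $A$, the last live leaf $\rho$, all exits, and the hosts of all pairs
except the automatic rides.
Call an active leaf a \emph{candidate} for an automatic ride if all tasks done
by this ride are located at exits of that leaf.
The true host is a candidate.

We build an order $<'$ from the top down, starting with $\rho$.
An active leaf may be placed next if all its known hosts are placed and, in
case it has an automatic ride, some candidate is placed.
We make this candidate the host of the ride.
The process cannot get stuck, because the $<$-largest unplaced active leaf
always qualifies.
The passive leaves go at the bottom.

The orders $<$ and $<'$ define the same owners.
To see this, assume it for the children of a node $v$.
If $x$ owns a child of $v$ but not $v$ under $<$, then its task at $v$ is done
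by a pair whose host owns another child of $v$.
This host is larger than $x$ under $<'$, so $x$ does not own $v$ under $<'$
either.
Exits and routes are therefore unchanged.
The play, with the chosen hosts, defines a scheme with order $<'$ and weight at
most $h$.

A program in terms of names is determined by $|A|\le3k$, the name of $\rho$,
and at most $6k$ lists of names of total length at most $k$.
So there are $2^{O(k)}(3k)^k$ programs.
By Lemmas~\ref{lem:rule} and~\ref{lem:questions}, and with one question per
active leaf about automatic rides, $O(k)$ answers suffice.
We run the decoder on all $O(k)^k$ combinations.
We abandon a run if it cannot continue as described, and we check its result
against Definition~\ref{def:scheme} and the weight bound.
Each run takes polynomial time.
If some run succeeds, Proposition~\ref{prop:scheme} gives the network.
Otherwise $\htc(\T)>k$.\qed

\section{A Matching Lower Bound on the Exponent}
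\label{sec:lower}

SETH states that, for every $\delta>0$, there is a $q$ such that $q$-SAT on
$\nu$ variables cannot be solved in $O(2^{(1-\delta)\nu})$ time.
The weaker Exponential Time Hypothesis (ETH) states that, for some $\delta>0$,
$3$-SAT cannot be solved in $O(2^{\delta\nu})$ time~\cite{IP}.
We use the sparsification lemma~\cite{IPZ,IP}: for fixed $q$ and $\delta>0$, a
$q$-CNF formula can be rewritten in $2^{\delta\nu}\poly(\nu)$ time as a
disjunction of at most $2^{\delta\nu}$ $q$-CNF formulas on the same variables,
in each of which every variable occurs in $O(1)$ clauses.

\begin{thm}
  \label{thm:lower}
  Consider \textsc{Minimum Tree-Child Hybridization} on binary caterpillars with
  $n\le2k+2$.
  Under SETH, it cannot be solved in $k^{(1-\varepsilon)k}\,\poly(n,t)$ time for
  any $\varepsilon>0$.
  Under ETH, it cannot be solved in $2^{o(k\lg k)}\,\poly(n,t)$ time.
\end{thm}

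As is usual for bounds of this kind~\cite{LMS}, we pack logarithmically many
Boolean variables into one choice.
To obtain the exact constant, almost every letter of a supersequence must carry
almost $\lg k$ bits.

\subsection{From Words to Caterpillars}

The next lemma is essentially due to Bulteau and Zhang~\cite{BZ}, who start
from words of length two.

\begin{lem}
  \label{lem:caterpillar}
  Given $t$ repetition-free words over an alphabet $\Gamma$ and an integer
  $\ell$, one can construct, in time polynomial in $t$, $|\Gamma|$ and $\ell$, a
  set $\T$ of at most $t+1$ binary caterpillars on $|\Gamma|+\ell+2$ leaves such
  that $\htc(\T)\le\ell$ if and only if the words have a common supersequence of
  length at most $\ell$.
\end{lem}

\begin{proof}
  Add the empty word to the input.
  Let $C$ be a word of $\ell+1$ new letters, and let $B$ list $\Gamma$ in some
  order.
  For each input word $s$, let $P_s$ be $sC$ followed by the letters missing
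  from $s$, in the order of $B$.
  The caterpillar of $s$ has, from the bottom up, a new leaf $o$ followed by the
  letters of $P_s$.
  If $Z$ is a common supersequence, make $o$ the largest leaf, set $W_o=ZCB$,
  and leave all other words empty.
  This scheme has weight $|Z|$.

  Conversely, take a scheme of weight at most $\ell$.
  Let $Z^*$ be $W_o$ followed by the non-empty words $W_y$ with $y>o$, in
  increasing order of $y$, each with its first letter replaced by $y$.
  In the caterpillar $T$ of $s$, let $o=y_0<y_1<\cdots$ be the successive maxima
  from the bottom up.
  Then $P_s$ is $L_T(y_0)$ followed by the words $L_T(y_j)$, $j\ge1$, each with
  its first letter replaced by $y_j$.
  So $Z^*$ is a supersequence of every $P_s$, and $|Z^*|\le|\Gamma|+2\ell+1$.

  Some letter $c$ of $C$ therefore occurs only once in $Z^*$.
  Because of the empty word, all letters of $\Gamma$ occur after $c$.
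  So at most $\ell$ occurrences of letters of $\Gamma$ precede $c$, and they
  form a common supersequence of the input.
\end{proof}

\subsection{From Threshold Clauses to Words}

Consider a grid with $\lambda$ rows and $m$ columns, whose cells take values in
$\{0,\dots,D-1\}$.
Two cells are \emph{far apart} if they lie in different rows and their column
indices differ by at least $3$.
A \emph{threshold clause} is a disjunction of conditions on cells that are
pairwise far apart, one condition per cell.
Each condition says that the value is greater than $d$, or that it is less than
$d$, for some $d\in\{0,\dots,D-1\}$.

\begin{lem}
  \label{lem:grid}
  Let $\sigma=\lambda+mD+1$ and $\ell=m\sigma+(m+1)m^2$.
  Given $M$ threshold clauses, one can construct at most $\sigma^m+m\sigma+M$
  repetition-free words over at most $\ell$ letters that have a common
  supersequence of length at most $\ell$ if and only if the clauses are
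  simultaneously satisfiable.
  The construction takes time polynomial in the size of its output.
\end{lem}

\begin{proof}
  Let $\Sigma$ consist of one letter per row, \emph{markers} $u_{i,d}$ for
  $1\le i\le m$ and $1\le d<D$, and letters $r_1,\dots,r_{m+1}$.
  Thus $|\Sigma|=\sigma$.
  Let $S_0,\dots,S_m$ be words of $m^2$ new letters each.
  We start with the following words:
  \begin{enumerate}[label=(S\arabic*),noitemsep,leftmargin=*]
    \item all repetition-free words of length $m$ over $\Sigma$;
    \item $S_{i-1}\,r_{i+1}\,a\,r_i\,S_i$, for $1\le i\le m$ and
      $a\in\Sigma\setminus\{r_i,r_{i+1}\}$; and
    \item $S_{i-1}\,u_{i,1}\cdots u_{i,D-1}\,S_i$, for $1\le i\le m$.
  \end{enumerate}
  Call permutations $\pi_1,\dots,\pi_m$ of $\Sigma$ \emph{regular} if each
  $\pi_i$ starts with $r_{i+1}$, ends with $r_i$, and contains
  $u_{i,1},\dots,u_{i,D-1}$ in this order.
  For regular permutations, $S_0\pi_1S_1\cdots\pi_mS_m$ has length $\ell$ and
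  contains all the words above.

  Conversely, let $Z$ be a common supersequence of these words with
  $|Z|\le\ell$.
  Choose the letter of $\Sigma$ whose first occurrence in $Z$ is latest, then
  the unused letter whose next occurrence is latest, and so on, $m$ times.
  By (S1), all these occurrences exist.
  So $Z$ has at least $\sum_{j=0}^{m-1}(\sigma-j)=m\sigma-\binom m2$ occurrences
  of letters of $\Sigma$.
  Consequently, fewer than $m^2$ of the other letters occur more than once, and
  each $S_i$ has a letter $s_i$ that occurs exactly once.
  By (S2), every letter of $\Sigma$ occurs after $s_{i-1}$ and before $s_i$, for
  each $i$.
  Together with the letters of the $S_i$, this accounts for all $\ell$
  positions.
  By (S2) and (S3), the restriction of $Z$ to $\Sigma$ is therefore a
  concatenation $\pi_1\cdots\pi_m$ of regular permutations.

  Let the value of the cell in row $x$ and column $i$ be the number of markers
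  $u_{i,d}$ that precede $x$ in $\pi_i$.
  Every assignment of values arises in this way.
  Discard the conditions ``$>D-1$'' and ``$<0$'', which never hold.
  Every other condition on this cell says that a letter $a$ precedes a letter
  $b$ in $\pi_i$, where one of $a,b$ is $x$ and the other is a marker of column
  $i$.

  For each clause, we add one word $a_1\cdots a_{m+1}$.
  Start from $r_1\cdots r_{m+1}$ and, for each condition ``$a$ precedes $b$ in
  $\pi_i$'', replace $r_ir_{i+1}$ with $ab$.
  As the cells are far apart, the replacements are disjoint and the word is
  repetition-free.

  This word is a subsequence of $\pi_1\cdots\pi_m$ if and only if $a_j$ precedes
  $a_{j+1}$ in $\pi_j$ for some $j$.
  Indeed, given such a $j$, we match these two letters in $\pi_j$ and one letter
  in every other permutation.
  If there is none, the leftmost embedding matches $a_j$ in $\pi_j$ for all
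  $j\le m$ and cannot match $a_{m+1}$.
  Finally, suppose that the clause has no condition in column $j$.
  It cannot have conditions in both columns $j-1$ and $j+1$, so $a_j=r_j$ or
  $a_{j+1}=r_{j+1}$.
  Either way, $a_j$ does not precede $a_{j+1}$ in $\pi_j$.
  Thus the word is a subsequence exactly when the clause is satisfied.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix $q$ and an integer $g\ge2$.
Consider a $q$-CNF formula with a large number $\nu$ of variables, each
occurring in $O(1)$ clauses.
Put $m=\lceil\lg^2\nu\rceil$ and $D=\lceil\nu/\lg^7\nu\rceil$.

Let $V$ be a largest set of vectors in $\{0,\dots,D-1\}^g$ with the same
coordinate sum, and call this sum $\tau$.
Then $D^{g-1}/g\le|V|\le D^{g-1}$, so
$b=\lfloor\lg|V|\rfloor=(g-1+o(1))\lg\nu$.
Split the variables into $G=\lceil\nu/b\rceil$ groups of at most $b$ variables.
For each group, fix a surjection from $V$ onto its truth assignments.

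We give each group $g$ cells of its own in a grid with $m$ columns and
$\lambda=\lceil(g+1)G/m\rceil$ rows.
Two of these cells must be far apart if they belong to the same group or to two
groups that meet a common clause.
Each cell is subject to $O(\lg\nu)$ such requirements, and each requirement
excludes at most $m+5\lambda$ places.
In total, $O(\nu/\lg^2\nu)=o(G)$ places are excluded, while at least $G$ places
are unoccupied.
So the cells can be placed greedily.

Write $w^i$ for the vector of values of group $i$.
For each group $i$ and each $v\in\{0,\dots,D-1\}^g$, add the clause
$\bigvee_j(w^i_j>v_j)$ if the sum of $v$ is less than $\tau$, and the clause
$\bigvee_j(w^i_j<v_j)$ if it is greater.
These clauses hold exactly when every $w^i$ is in $V$.
Next, consider a clause of the formula, meeting a set $I$ of at most $q$
groups.
For each tuple $(v^i)_{i\in I}$ of vectors in $V$ whose assignments falsify it,
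add
\[
  \bigvee_{i\in I}\ \bigvee_{j=1}^g\ (w^i_j>v^i_j).
\]
All vectors in $V$ have the same sum, so this says that
$(w^i)_{i\in I}\ne(v^i)_{i\in I}$.
We have obtained $\poly(\nu)$ threshold clauses that are satisfiable if and
only if the formula is.

Apply Lemmas~\ref{lem:grid} and~\ref{lem:caterpillar}.
This takes $2^{O(\lg^3\nu)}$ time and yields an equivalent instance with
$k=\ell$ and $n\le2k+2$.
Since $\lambda=\Theta(\nu/\lg^3\nu)$ and $mD=o(\lambda)$, we have
$k=(1+o(1))(g+1)G$, and hence
\[
  k\lg k=\Bigl(\frac{g+1}{g-1}+o(1)\Bigr)\nu.
\]
Suppose that an algorithm runs in $k^{(1-\varepsilon)k}\,\poly(n,t)$ time, with
$0<\varepsilon<1$.
Choose $g$ so that $(1-\varepsilon)\frac{g+1}{g-1}\le1-\varepsilon/2$, and
sparsify with $\delta=\varepsilon/4$.
This solves $q$-SAT in $2^{(1-\varepsilon/4+o(1))\nu}$ time for every $q$,
contradicting SETH.
Likewise, a $2^{o(k\lg k)}\,\poly(n,t)$-time algorithm would solve $3$-SAT in
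$2^{(\delta+o(1))\nu}$ time for every $\delta>0$, contradicting ETH.\qed

\section{Conclusion}
\label{sec:conclusion}

For binary trees, the $(8k)^k$ bound of~\cite{source} can be improved by a
factor of $\Omega(\lg k)^k$, although a bound of the form $c^k$ would
contradict ETH.
Under SETH, the optimal dependence on the reticulation number is
$k^{(1+o(1))k}$, and multifurcations do not change it.

Our results leave the lower-order term open.
We do not know whether $O(k/\lg k)^k$ can be reached for multifurcating trees.
The proof of Lemma~\ref{lem:scs} reads part of the solution off one input tree,
and an unresolved tree may reveal nothing.
For binary trees, Theorem~\ref{thm:lower} does not rule out saving further
logarithmic factors in the base.
It would also be interesting to know whether the decomposition of
Section~\ref{sec:binary} can speed up existing implementations on inputs with
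few trees.

\end{document}
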